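# Universal Gaussian tails around the circular law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear eigenvalue statistics of an $N\times N$ matrix with i.i.d. entries have Gaussian fluctuations of order one. We prove that this Gaussian behaviour persists, at the logarithmic level, for deviations of size $N^\alpha$, $0<\alpha<1$. The entries may be real or complex, have a smooth density, and satisfy no moment matching condition. The test functions need not be analytic. The resulting moderate deviation principle holds for all test functions below the sharp threshold $\sqrt N$. Beyond this threshold the only obstruction is a multiple of the trace, and once it is subtracted the principle holds up to $N^{1-\varepsilon}$. The main step is a comparison of the log-determinant with a smooth function of the matrix, outside an event whose probability can be as small as $\exp(-N^{2-\varepsilon})$.

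## 1 Introduction

### 1.1 Overview and main results

Nourdin and Peccati [NP10] proved that the traces of powers of a real i.i.d. matrix have universal Gaussian fluctuations. They pointed out that traces give only a partial description of the fluctuations around the circular law. The central limit theorem (CLT) for non-analytic test functions was later obtained by Cipolloni, Erdős and Schröder [CES21, CES23]. These results describe deviations of order one, whereas a linear statistic can deviate from its mean by an amount of order $N$. This paper studies how far the Gaussian description extends.

Let $p=e^{-V}$ be a probability density on $\mathbb R$ with mean zero, variance one and fourth cumulant $\kappa_4$. We assume:

**(H)** $V$ is smooth, $V^{(k)}$ is bounded for each $k\ge2$, and $\liminf_{|x|\to\infty}V''(x)>0$.

For example, (H) holds for the standardized sum of any bounded variable and an independent Gaussian of arbitrarily small fixed variance. Let $\xi_{ij},\xi'_{ij}$ be independent with density $p$, and set
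$$X_N=\Big(\frac{\xi_{ij}}{\sqrt N}\Big)_{i,j\le N}\quad(\beta=1),\qquad\text{or}\qquad X_N=\Big(\frac{\xi_{ij}+\mathrm i\xi_{ij}'}{\sqrt{2N}}\Big)_{i,j\le N}\quad(\beta=2).$$

Let $\mathbb U$ be the unit disk. Write $\langle f\rangle_{\mathbb U}$ and $\langle f\rangle_{\partial\mathbb U}$ for the averages of $f$ over $\mathbb U$ and its boundary. Our class $\mathcal F$ of test functions consists of the functions
$$f(z)=f_0(z)+\operatorname{Re}(bz),\qquad f_0\in C^2_c(\mathbb C;\mathbb R),\quad b\in\mathbb C.$$
We call $f$ *balanced* if $\int_{\mathbb U}\nabla f\,d^2z=0$. Functions supported in $\mathbb U$ are balanced, and every $f\in\mathcal F$ becomes balanced after a linear function is subtracted. If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $X_N$, put
$$\operatorname{Tr}f(X_N)=\sum_jf(\lambda_j),\qquad L_N(f)=\operatorname{Tr}f(X_N)-N\langle f\rangle_{\mathbb U}.$$

With $\hat f(k)$ denoting the Fourier coefficients of $f|_{\partial\mathbb U}$, define
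$$\mathcal D(f)=\frac1{4\pi}\int_{\mathbb U}|\nabla f|^2d^2z+\frac12\sum_{k\in\mathbb Z}|k||\hat f(k)|^2,$$
$$\mathcal V(f)=\frac2\beta\,\mathcal D(f^{[\beta]})+\frac{\kappa_4}\beta\big(\langle f\rangle_{\mathbb U}-\langle f\rangle_{\partial\mathbb U}\big)^2,$$
where $f^{[2]}=f$ and $f^{[1]}(z)=\frac12(f(z)+f(\bar z))$. This is the limiting variance in [CES21, CES23].

**Theorem 1.1.** *Assume (H). Fix $\varepsilon\in(0,\frac12)$ and $f_1,\dots,f_m\in\mathcal F$. Suppose that either*

*(i) $N^\varepsilon\le t_N=o(\sqrt N)$, or*

*(ii) $N^\varepsilon\le t_N\le N^{1-\varepsilon}$ and $f_1,\dots,f_m$ are balanced.*

*Then $t_N^{-1}(L_N(f_1),\dots,L_N(f_m))$ satisfies a large deviation principle in $\mathbb R^m$ with speed $t_N^2$ and rate function*
$$I(x)=\sup_{\theta\in\mathbb R^m}\Big\{\theta\cdot x-\tfrac12\mathcal V\Big(\sum_j\theta_jf_j\Big)\Big\}.$$
*In particular, for a single such $f$ with $\mathcal V(f)>0$,*
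$$P\big(\pm L_N(f)\ge t_N\big)=\exp\Big(-(1+o(1))\frac{t_N^2}{2\mathcal V(f)}\Big).$$

**Corollary 1.2.** *Assume (H).*

*(a) For $f\in\mathcal F$ and $\varepsilon>0$ there is $c>0$ such that, for large $N$, $P(|L_N(f)|\ge x)\le e^{-cx^2}$ for all $x\in[N^\varepsilon,N^{1-\varepsilon}]$.*

*(b) If $f\in C_c^2$ and $t_N$ satisfy (i) or (ii), then $t_N^{-2}\log Ee^{t_NL_N(f)}\to\mathcal V(f)/2$.*

*(c) If $\beta=1$, $1\le k_1<\dots<k_m$ and (i) holds, then $t_N^{-1}(\operatorname{Tr}X_N^{k_j})_{j\le m}$ satisfies a large deviation principle with speed $t_N^2$ and rate function $\sum_jx_j^2/(2k_j)$.*

**Remark 1.3.**

1. The threshold in (i) is sharp for every non-Gaussian $p$. For $f=\operatorname{Re}z$ and $t_N=\sqrt N$, the rate function is given by Cramér's theorem for the diagonal entries, and is not quadratic. The same is true of any $f\in C_c^2$ equal to $\operatorname{Re}z$ on $\mathbb U$, because (ii) applies to $f-\operatorname{Re}z$ with variance zero.
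2. Unlike the CLTs of [NP10, CES21], Theorem 1.1 does not cover discrete entries. The polynomial margins at both ends of the range of $t_N$ are also used in the proof.

### 1.2 Discussion

**1.** The closest results for general entries are the CLTs of [CES21, CES23]. They followed the treatment of analytic test functions in [RS, NP10] and of the complex Ginibre ensemble in [RV]. Their comparison arguments control fixed moments, with errors that are powers of $N$. Such errors are much larger than the probabilities in Theorem 1.1.

**2.** For Gaussian entries, the explicit eigenvalue density yields a large deviation principle at speed $N^2$ [BZ, PH]. Laplace transforms of linear statistics have been studied for Coulomb gases, which include the complex Ginibre ensemble [LS, Se]. No such density is available under (H). We know of no earlier moderate deviation principle for non-analytic linear statistics of non-Gaussian i.i.d. matrices.

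**3.** Recent work on i.i.d. matrices treats number variances [CEK], multiplicative chaos for the characteristic polynomial [CL], and deviations of the spectral radius at speed $N$ [Ha]. For moderate deviations of Hermitian matrices, see [DGZ, DE].

**4.** Several ingredients of the proof are borrowed.

- The reverse heat flow comes from [EPRSY], and Gaussian regularization of determinants from [Śn].
- Section 3 uses the Gaussian covariance identity underlying [NP09, Ch], and a version of the cumulant expansion of [Ba, LP].
- The near orthogonality of singular vectors at different shifts is a central idea of [CES23]. The covariance kernel rederived in Lemma 3.3 also appears there.
- Formulas such as (4.1) are classical; compare [FK]. Other second moment arguments for non-Hermitian spectra appear in [BCG, HS].

The new steps are the estimates of Propositions 4.5 and 4.6.

### 1.3 Proof of Theorem 1.1: the strategy

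Girko's formula reads
$$\operatorname{Tr}f_0(X)=\int h(z)\log|\det(X-z)|^2\,d^2z,\qquad h=\frac{\Delta f_0}{4\pi}.\tag{1.1}$$
In Section 2 we replace $X_N$ by a matrix $X$ which is the sum of an i.i.d. matrix $Y$ and a small independent Gaussian matrix. The proof then has two parts.

**I.** In Section 3 we introduce a regularized version $F(Y)$ of (1.1) and show that its Laplace transform is asymptotically Gaussian.

**II.** In Section 4 we show that $\operatorname{Tr}f(X)-F(Y)$ is deterministic up to $o(t_N)$, outside an event that is negligible at speed $t_N^2$.

## 2 Main tools: concentration and a Gaussian component

We write $\|A\|$ for the operator norm and $\|A\|_2$ for the Hilbert–Schmidt norm. Distances and Lipschitz constants refer to $\|\cdot\|_2$. We set $|A|^2=A^*A$ and $\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$.

Let $e=(i,j,\omega)$ range over $i,j\le N$, with $\omega=1$ if $\beta=1$ and $\omega\in\{1,\mathrm i\}$ if $\beta=2$. Let $B_e$ have entry $\omega$ in position $(i,j)$ and zeros elsewhere. The *coordinates* of $A=(\beta N)^{-1/2}\sum_ex_eB_e$ are the real numbers $x_e$. A Ginibre matrix has independent standard Gaussian coordinates.

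Throughout, $N$ is large, $N^{\varepsilon/2}\le t\le N^{1-\varepsilon}$, and $R=N^\delta$. In the expression $R^C$, the exponent is an absolute constant. We choose $\delta>0$ so small that each of the finitely many such powers below is at most $N^{\varepsilon/10}$. Other constants may depend on $p$, $f$ and $\varepsilon$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $e^{-ct^2R}$. This property is preserved by intersecting polynomially many events with the same $c$.

All the coordinate laws below satisfy a logarithmic Sobolev inequality with a uniform constant, by the Bakry–Émery and Holley–Stroock criteria and stability under convolution. Hence, if $\Phi$ is $\ell\sqrt N$-Lipschitz and $P(A\in\mathcal A)\ge\frac12$, then
$$Ee^{\Phi(A)-E\Phi(A)}\le e^{C\ell^2},\qquad Ee^{cN\operatorname{dist}(A,\mathcal A)^2}\le C.\tag{2.1}$$
In particular, w.o.p., $|\Phi-E\Phi|\le\ell tR$ and $\operatorname{dist}(A,\mathcal A)\le tR/\sqrt N$.

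Put $u_k=2^{-k}/R$. Choose $k_*<n$, both of order $\log N$, so that
$$\tau:=u_{k_*}\in(\tfrac12R^{-256},R^{-256}],\qquad u_n\in(\tfrac12N^{-40},N^{-40}].$$
Write $\sigma^2=1-\tau$, and let $\gamma_s$ be the centered Gaussian density of variance $s$.

**Lemma 2.1.** *There is a centered density $g$ of variance $1-u_0$, with $\sup|g/p-1|\to0$, such that $q=g*\gamma_{u_0-u_n}$ satisfies $\int(q/p)^rp=1+O(N^{-10})$ for each fixed $r\in\mathbb R$.*

*Proof.* Fix $J\ge2$ with $u_0^J\le N^{-10}$, and let $g_s=\sum_{k<J}(-s/2)^kp^{(2k)}/k!$. This function has integral $1$, mean $0$ and second moment $1-s$. Moreover,
$$\partial_s(\gamma_s*g_s)=\frac{(-s/2)^{J-1}}{2(J-1)!}\,\gamma_s*p^{(2J)}.$$
By (H), $|p^{(k)}|\le C_k(1+|x|)^kp$. Set $g=g_{u_0}$ for $|x|\le u_0^{-1/4}$ and $g=p$ elsewhere. Then restore the moments of order $0,1,2$ by adding a quadratic polynomial on $[-1,1]$, with coefficients $O(N^{-10})$. We obtain $\sup|g/p-1|=O(\sqrt{u_0})$ and, for some fixed $K$,
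$$|g-g_{u_0-u_n}|\le CN^{-10}(1+|x|)^Kp.$$

Since $|V(x+y)-V(x)|\le C(1+|x|)|y|+Cy^2$, we have, for $s\le u_0$,
$$\gamma_s*\big((1+|\cdot|)^Kp\big)\le C(1+|x|)^Ke^{Cu_0x^2}p.$$
Therefore $|q/p-1|\le CN^{-10}(1+|x|)^Ke^{Cu_0x^2}$. Jensen's inequality also gives $q\ge p/4$. The claim follows because $p$ has Gaussian tails and $u_0\to0$. $\square$

Let $Y_0$ have independent coordinates of density $g$, and let $\Gamma_1,\dots,\Gamma_n$ be Ginibre matrices, all independent. Define
$$Y_k=Y_{k-1}+\sqrt{u_k}\,\Gamma_k,\qquad Y=Y_{k_*},\qquad X=Y_n.$$
The coordinates of $Y_k$ have variance $1-u_k$, and those of $X$ have density $q$. By Lemma 2.1 and Hölder's inequality, for each fixed $r>1$ and every Borel set $\mathcal A$,
$$P(X_N\in\mathcal A)\le2P(X\in\mathcal A)^{1-1/r},\qquad P(X\in\mathcal A)\le2P(X_N\in\mathcal A)^{1-1/r}.\tag{2.2}$$
Since $r$ is arbitrary, it suffices to prove Theorem 1.1 for $X$.

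Fix a centered disk $\Omega$ of radius at least $4$ containing the supports of all the functions $f_0$ considered. Let
$$\Omega'=\{z\in\Omega:\ ||z|-1|\ge R^{-3}\},\qquad
\eta_z=\begin{cases}\tau\sqrt{1-|z|^2},&|z|<1,\\ \tau,&|z|>1.\end{cases}$$
For $z\in\Omega'$ set $G_z(A)=(\widehat{A-z}-\mathrm i\eta_z)^{-1}$, so that $\|G_z\|\le R^C$. Its deterministic approximation is the block-scalar matrix
$$M_z=\begin{pmatrix}\mathrm iv_z&-\alpha_z\\-\bar\alpha_z&\mathrm iv_z\end{pmatrix},\qquad (v_z,\alpha_z)=\frac{(\eta_z+\sigma^2v_z,\ z)}{(\eta_z+\sigma^2v_z)^2+|z|^2},$$
where $v_z$ is the unique positive solution. Our choice of $\eta_z$ gives
$$\begin{aligned}&v_z=\sqrt{1-|z|^2},&&\alpha_z=z&&(|z|<1),\\&v_z=O(\tau R^3),&&\alpha_z=1/\bar z+O(\tau)&&(|z|>1).\end{aligned}\tag{2.3}$$
In both cases $v_z^2+|\alpha_z|^2\le1$.

We use two known results. The first is a weak form of the local law.

**Theorem 2.2** (see [AEK18, AEK21]). *Let $A$ have i.i.d. centered coordinates of variance $\sigma^2$, with all moments bounded uniformly in $N$. With probability at least $1-N^{-10}$, $A$ belongs to*
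$$\mathcal L=\Big\{A:\ \max_{a,b}|(G_z(A)-M_z)_{ab}|\le R^CN^{-1/2}\ \text{ for all }z\in\Omega'\Big\}.$$

**Theorem 2.3** (see [BBvH, BvH]). *Let $H=H_0+\sum_eH_e$ be a sum of Hermitian $d\times d$ matrices, with $H_0$ deterministic and the $H_e$ independent and centered. Suppose that $\|H_e\|\le r$, that $\|E(H-H_0)^2\|\le s^2$, and that the covariance matrix of the entries of $H$ has norm at most $v^2$. Let $H_{\rm free}$ be the matrix with jointly semicircular entries having the same mean and covariance. With probability at least $1-Cde^{-x}$, every eigenvalue of $H$ is within*
$$C\big(\sqrt{vs}\,(\log d)^{3/4}+v\sqrt x+r^{1/3}s^{2/3}x^{2/3}+rx\big)$$
*of the spectrum of $H_{\rm free}$.*

We apply this to matrices with boundedly many blocks that are affine in $Y$ and $Y^*$. Conditioning the coordinates to be at most $\log N$ in modulus changes probabilities, means and variances by less than any power of $1/N$. Taking $x=\log^2N$ then gives distance $N^{-1/7}$ with probability at least $1-N^{-100}$.

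## 3 Gaussian tails of the regularized statistic

Let $f=f_0+\operatorname{Re}(bz)$ and $t=t_N$ satisfy (i) or (ii). Define
$$\phi_z(A)=\log\det(|A-z|^2+\eta_z^2),\qquad F_0(A)=\int_{\Omega'}h(z)\phi_z(A)\,d^2z.$$
Let $Q(z)=|z|^2-1$ on $\mathbb U$ and $Q(z)=\log|z|^2$ elsewhere, so that $\Delta Q=4\cdot\mathbf 1_{\mathbb U}$. By (2.3), $\bar\alpha_z\to\partial_zQ$. Integration by parts gives
$$a_N:=-2\int_{\Omega'}h\bar\alpha_z\,d^2z\ \to\ a:=\frac2\pi\int_{\mathbb U}\partial_zf_0\,d^2z,$$
$$c_N:=2\int_{\Omega'}hv_z^2\,d^2z\ \to\ 2\big(\langle f\rangle_{\partial\mathbb U}-\langle f\rangle_{\mathbb U}\big).\tag{3.1}$$
The function $f$ is balanced exactly when $a+b=0$. Set $b_N=b$ in case (i) and $b_N=-a_N$ in case (ii). In both cases $b_N\to b$. Put
$$F(A)=F_0(A)+\operatorname{Re}(b_N\operatorname{Tr}A),$$
which depends linearly on $f$. Let $Y^G$ be $\sigma$ times a Ginibre matrix.

**Proposition 3.1.** *As $N\to\infty$, $\ t^{-2}\log E\exp\big(t[F(Y)-EF(Y^G)]\big)\to\mathcal V(f)/2$.*

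We first record the derivatives of $F$. The $k$th derivative of $\phi_z$ in a direction $B$ is $(-1)^{k-1}(k-1)!\operatorname{Tr}(G_z\widehat B)^k$. Write $\partial_e$ for differentiation in the direction $B_e$, and $j'=j+N$. Then
$$\partial_e\phi_z=2\operatorname{Re}(\omega G_{j'i}),\qquad\partial_e^2\phi_z=-2G_{ii}G_{j'j'}-2\operatorname{Re}(\omega^2G_{j'i}^2).\tag{3.2}$$
Every term of $\partial_e^3\phi_z$ contains a factor $G_{j'i}$ or $G_{ij'}$. Consequently the Hessian of $F$ has norm at most $R^C$, and
$$\sum_e(\partial_eF)^2+\sum_e(\partial_e^3F)^2+\Big|\sum_e\partial_eF\Big|\le R^CN.\tag{3.3}$$
The last term is bounded because $\sum_eB_e$ has trace norm at most $2N$.

By (2.1), for $0\le\theta\le t$ the density $e^{\theta F}/Ee^{\theta F}$ has $L^2$ norm at most $e^{R^Ct^2}$. The Cauchy–Schwarz and Jensen inequalities then give, for any random variable $\Xi$,
$$Ee^{c\Xi^2}\le C\quad\Longrightarrow\quad\frac{E[\Xi^2e^{\theta F}]}{Ee^{\theta F}}\le R^Ct^2.\tag{3.4}$$

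The next expansion remains valid when the first derivative of the exponent is large. This is needed for $t>\sqrt N$. Write $\varsigma^2=1-u_0$, let $\tilde\kappa_3,\tilde\kappa_4$ be the cumulants of $g$, and set $\mathfrak m(x)=\min(x^2,|x|^3)$.

**Lemma 3.2.** *Let $K\in C^3(\mathbb R)$ have bounded derivatives, with $|K''|\le1$. Let $\langle\cdot\rangle$ denote expectation under the density proportional to $e^Kg$. Then, with a constant depending only on $p$,*
$$\begin{aligned}\big\langle xK'-\varsigma^2(K''+K'^2)\big\rangle={}&\tfrac32\tilde\kappa_3\langle K'K''\rangle+\tfrac12\tilde\kappa_4\langle K''^2\rangle\\&+O\big(\big\langle|K'''|(1+|K'|)+\mathfrak m(K')+|K''|K'^2+K''^2|K'|\big\rangle\big).\end{aligned}$$

*Proof.* Put $\chi_0(x)=x$ and
$$\chi_{k+1}(x)=\frac1{g(x)}\int_x^\infty(\chi_k-E_g\chi_k)\,g.$$
The functions $\chi_1,\dots,\chi_4$ are bounded, because $g\asymp p$ and $xV'(x)\ge cx^2$ for large $|x|$. Integration by parts gives $E_g[(\chi_k-E_g\chi_k)\varphi]=E_g[\chi_{k+1}\varphi']$. Taking polynomials for $\varphi$ shows that $\chi_1,\chi_2,\chi_3$ have means $\varsigma^2$, $\tilde\kappa_3/2$ and $\tilde\kappa_4/6$.

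The left-hand side of the claim equals $\langle(\chi_1-\varsigma^2)(K''+K'^2)\rangle$. Fix $\psi\in C_c^\infty$ with $\psi(x)=x^2$ on $[-1,1]$. Replacing $K'^2$ by $\psi(K')$ costs $O(\langle\mathfrak m(K')\rangle)$. Another integration by parts produces
$$\big\langle\chi_2\big(K'''+\psi'(K')K''+K'K''+K'\psi(K')\big)\big\rangle.$$
Since $x\psi(x)=O(\mathfrak m(x))$ and $\psi'(x)=2x+O(x^2)$, this is $3\langle\chi_2K'K''\rangle$ up to the stated error. To finish, use
$$\langle\chi_2K'K''\rangle=\tfrac12\tilde\kappa_3\langle K'K''\rangle+\langle\chi_3(K''^2+K'K'''+K'^2K'')\rangle,$$
$$\langle\chi_3K''^2\rangle=\tfrac16\tilde\kappa_4\langle K''^2\rangle+\langle\chi_4(2K''K'''+K''^2K')\rangle.\qquad\square$$

**Lemma 3.3.** $\operatorname{Var}F(Y^G)\to\frac2\beta\mathcal D(f^{[\beta]})$.

*Proof.* Let $Y^G_s=sY^G+\sqrt{1-s^2}\,\widetilde Y^G$, where $\widetilde Y^G$ is an independent copy. The Gaussian covariance identity is
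$$\operatorname{Cov}(\phi_z,\phi_w)=\frac{\sigma^2}{\beta N}\int_0^1\sum_eE\big[\partial_e\phi_z(Y^G)\,\partial_e\phi_w(Y^G_s)\big]ds.\tag{3.5}$$
Write $G=G_z(Y^G)$, $G'=G_w(Y_s^G)$, $M=M_z$ and $M'=M_w$. Let $I_1,I_2$ be the two block projections, and define
$$\mathcal S(A)=\frac{\sigma^2}{\beta N}\sum_e\widehat B_eA\widehat B_e=\frac{\sigma^2}N\big(\operatorname{Tr}(I_2A)I_1+\operatorname{Tr}(I_1A)I_2\big)+O(\|A\|/N).$$
The equation for $M$ gives $G=M-M(\widehat{Y^G}+\mathcal S(M))G+O(R^C/N)$. By Gaussian integration by parts,
$$E[GI_lG']=E\big[M\big(I_l+s\,\mathcal S(GI_lG')\big)G'\big]+E\big[M\mathcal S(G-M)GI_lG'\big]+O(R^C/N).$$

Introduce the $2\times2$ matrices
$$T_{kl}=\tfrac1NE\operatorname{Tr}(I_kGI_lG'),\qquad P_{kl}=M_{kl}M'_{lk},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
where $M_{kl}$ denotes a scalar block. Taking block traces and using Theorem 2.2, we get
$$T=P+s\sigma^2PJT+O(R^CN^{-1/2}).$$
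Here $\|PJ\|\le|\alpha_z\alpha_w|+v_zv_w\le1$, so $\|(1-s\sigma^2PJ)^{-1}\|\le1/\tau$.

For $\beta=2$, (3.2) shows that (3.5) equals $\int_0^1\sigma^2\operatorname{Tr}(TJ)\,ds$. Thus
$$\operatorname{Cov}(\phi_z,\phi_w)=-\log d_N(z,w)+O(R^CN^{-1/2}),$$
where
$$d_N(z,w)=\det(1-\sigma^2PJ)=|1-\sigma^2\alpha_z\bar\alpha_w|^2-\sigma^4v_z^2v_w^2.$$
For $\beta=1$ there is a second term, in which $G'$ is transposed. Transposition replaces $w$ by $\bar w$, so this term is $-\log d_N(z,\bar w)$.

We have $\max(\tau^2,\sigma^2|\alpha_z-\alpha_w|^2)\le d_N\le4$. By (2.3), it follows that $d_N\ge c|\alpha^0_z-\alpha^0_w|^2$, where $\alpha^0_z=z\min(1,|z|^{-2})$. Dominated convergence therefore applies on $\Omega^2$. The limit of $-\log d_N$ is
$$-\log|z-w|^2+\log_+|z|^2+\log_+|w|^2+\mathbf 1_{\{|z|,|w|>1\}}\log\Big|\frac{z-w}{1-z\bar w}\Big|^2.$$

The two middle terms integrate to zero against $h(z)h(w)$. The others are $4\pi$ times the difference between the Green functions of $\mathbb C$ and of $\mathbb C\setminus\overline{\mathbb U}$. Let $f_0^{\rm h}$ be the bounded harmonic extension of $f_0|_{\partial\mathbb U}$ to the exterior. The double integral equals
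$$\frac1{4\pi}\Big(\int_{\mathbb C}|\nabla f_0|^2-\int_{\mathbb U^c}|\nabla(f_0-f_0^{\rm h})|^2\Big)=\frac1{4\pi}\Big(\int_{\mathbb U}|\nabla f_0|^2+\int_{\mathbb U^c}|\nabla f_0^{\rm h}|^2\Big)=\mathcal D(f_0).$$
Adding the reflected term when $\beta=1$ gives $\operatorname{Var}F_0\to\frac2\beta\mathcal D(f_0^{[\beta]})$.

Finally, by (3.2) and Theorem 2.2, the covariance of $F_0$ and $\operatorname{Re}(b_N\operatorname{Tr})$ tends to $\beta^{-1}\sum_\omega\operatorname{Re}(\omega a)\operatorname{Re}(\omega b)$. The variance of the linear term tends to the same expression with $a$ replaced by $b$. These are the required values, since the bilinear form of $\mathcal D$ satisfies
$$\mathcal D(\varphi,\operatorname{Re}(bz))=\frac1{2\pi}\int_{\mathbb U}\nabla\varphi\cdot\nabla\operatorname{Re}(bz)\,d^2z.\qquad\square$$

*Proof of Proposition 3.1.*

*Step 1: Gaussian entries.* As a function of the standard Gaussian vector $x$ defining $Y^G$, $F$ has gradient bounded by $R^C$ and Hessian bounded by $R^C/N$. Hence
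$$\Theta(x)=\int_0^1\nabla F(x)\cdot E_{x'}\nabla F\big(sx+\sqrt{1-s^2}\,x'\big)\,ds$$
is $R^C/N$-Lipschitz, where $x'$ is an independent copy of $x$. The covariance identity gives
$$E\Theta=\operatorname{Var}F,\qquad E[(F-EF)e^{\theta F}]=\theta E[\Theta e^{\theta F}].$$
By (3.4), tilting changes the mean of $\Theta$ by at most $R^Ct/N$. Integrating over $\theta\in[0,t]$ yields
$$\log Ee^{t(F(Y^G)-EF(Y^G))}=\tfrac12t^2\operatorname{Var}F(Y^G)+o(t^2).\tag{3.6}$$

*Step 2: interpolation.* For $s\in[0,1]$, let $Y^{(s)}$ have coordinates
$$x_e=\sqrt s\,\zeta_e+\sqrt{\sigma^2-s\varsigma^2}\,\zeta'_e,$$
where the $\zeta_e\sim g$ and $\zeta_e'\sim\gamma_1$ are independent. The endpoints have the laws of $Y^G$ and $Y$. Put $\Lambda(s)=\log Ee^{tF(Y^{(s)})}$, let $E_s$ be the corresponding tilted expectation, and set
$$H^{(k)}_e=t(\beta N)^{-k/2}\partial_e^kF.$$
Differentiate $\Lambda$, integrate by parts in $\zeta_e'$, and apply Lemma 3.2 in $\zeta_e$ with $K^{(k)}=s^{k/2}H_e^{(k)}$. This gives
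$$\begin{aligned}\Lambda'(s)={}&\tfrac34\tilde\kappa_3\sqrt s\,E_s\sum_eH'_eH''_e+\tfrac14\tilde\kappa_4s\,E_s\sum_eH_e''^2\\&+O\Big(E_s\sum_e\big[|H_e'''|(1+|H_e'|)+|H_e''|H_e'^2+H_e''^2|H_e'|+\mathfrak m(H_e')\big]\Big).\end{aligned}$$
By (3.3), the first three error terms contribute $O(R^C(t+t^3/N))=o(t^2)$.

For the remaining terms, let $\mathsf d=\operatorname{dist}(Y^{(s)},\mathcal L)$. By (2.1) and (3.4), $E_s\mathsf d^2\le R^Ct^2/N$. The map $A\mapsto G_z(A)$ is $R^C$-Lipschitz. Thus (3.2) gives
$$\partial_eF=\operatorname{Re}(\omega(a_N+b_N))\mathbf 1_{i=j}+O(R^CN^{-1/2})+y_e,\qquad\sum_ey_e^2\le R^C\mathsf d^2,$$
$$\sum_e(\partial_e^2F-c_N)^2\le R^CN(1+\mathsf d^2).$$
Since $\mathfrak m(x+y)\le C(\mathfrak m(x)+\mathfrak m(y))$, the first line implies
$$E_s\sum_e\mathfrak m(H_e')\le C|a_N+b_N|^3\frac{t^3}{\sqrt N}+R^C\Big(\frac{t^3}N+\frac{t^4}{N^2}\Big)=o(t^2).$$
Here the first term is $o(t^2)$ in case (i) and vanishes in case (ii). The second line and (3.3) imply
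$$E_s\Big|\sum_eH_e'H_e''\Big|\le t^2R^C\Big(\frac1{\sqrt N}+\frac tN\Big),\qquad E_s\sum_eH_e''^2=\frac{t^2c_N^2}\beta+o(t^2).$$

All these estimates are uniform in $s$, and $\tilde\kappa_4\to\kappa_4$. Therefore
$$\Lambda(1)-\Lambda(0)=\frac{\kappa_4c_N^2}{8\beta}\,t^2+o(t^2).$$
Combining this with (3.1), (3.6) and Lemma 3.3 proves the proposition. $\square$

## 4 The remainder: exponential bounds on log-determinants and proof of Theorem 1.1

In this section $t\in[N^{\varepsilon/2},N^{1-\varepsilon}]$ is arbitrary.

**Proposition 4.1.** *There are deterministic numbers $m_N$ such that, w.o.p.,*
$$|\operatorname{Tr}f_0(X)-F_0(Y)-m_N|\le Ct/R.$$

### 4.1 Sketch of the proof of Proposition 4.1

We follow a conditional second moment of the determinant as the Gaussian increments $\Gamma_k$ are revealed. Each increment changes its logarithm by a sub-Gaussian amount of order one. After integration in $z$ the change is much smaller, because small singular vectors at different shifts are nearly orthogonal.

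This leaves a polynomially small regularization to remove. At a single $z$, a least singular value of size $e^{-t}$ has probability $e^{-O(t)}$, which is far larger than $e^{-t^2}$. We therefore use the whole spectrum at once. In a block Schur decomposition, each diagonal block is repelled by all the eigenvalues of the other. Potential theory turns this repulsion into an $L^1$ estimate.

### 4.2 Definitions and a uniform bound

For a complex matrix $A$ and a Ginibre matrix $\Gamma$, set $Z_u(A)=E|\det(A+\sqrt u\,\Gamma)|^2$. Distinct minors of $\Gamma$ are orthogonal, and those of size $k$ have second moment $k!/N^k$. With $e_k$ denoting the elementary symmetric functions of the eigenvalues,
$$Z_u(A)=\sum_{k=0}^Nk!\Big(\frac uN\Big)^ke_{N-k}(|A|^2)=\frac Nu\int_0^\infty\det(|A|^2+x)\,e^{-Nx/u}dx.\tag{4.1}$$
The computation uses only that the entries of $\Gamma$ are independent and centered with variance $1/N$. It also shows that
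$$|\det A|^2\le Z_u(A)\le\det(|A|^2+u).$$

**Lemma 4.2.** *(a) The function $\log Z_u$ is $2\sqrt{N/u}$-Lipschitz. If $P$ is the spectral projection of $|A|$ on $[0,\rho]$, its derivative in a direction $B$ satisfies*
$$|\partial_B\log Z_u(A)|\le2\sqrt{N/u}\,\|BP\|_2+2\sqrt N\,\|B\|_2/\rho.$$

*(b) If $N^{-41}\le u\le1$, $\|A\|,\|A'\|\le N^2$ and $\operatorname{rank}(A-A')\le d$, then $|\log Z_u(A)-\log Z_u(A')|\le Cd\log N$.*

*Proof.* (a) Let $\langle\cdot\rangle$ be the average in $x$ with the weight in (4.1). The gradient is $2\langle A(|A|^2+x)^{-1}\rangle$. Its squared norm is at most $4\langle\operatorname{Tr}(|A|^2+x)^{-1}\rangle$, which is at most $4N/u$ by integration by parts in $x$. On the range of $1-P$, the gradient has operator norm at most $2/\rho$.

(b) The range $x\ge u/N$ carries at least a fraction $1/e$ of the integral in (4.1). On this range, interlacing of singular values shows that $\log\det(|A|^2+x)$ changes by at most $Cd\log N$. $\square$

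We shall compare the three fields
$$S(z)=\log Z_\tau(Y-z),\qquad W(z)=\log Z_{u_n}(X-z),\qquad U(z)=\log|\det(X-z)|^2.$$
The field $W$ is subharmonic, and $U\le W$. By (2.1), w.o.p. all the $Y_k$ satisfy $\|Y_k\|_2\le2\sqrt N$.

**Lemma 4.3.** *W.o.p., $|S-NQ|\le tR^2$ and $|W-NQ|\le tR^2$ throughout $\mathbb C$.*

*Proof.* Fix $z$. By (4.1),
$$\log EZ_{u_0}(Y_0-z)=\log Z_1(-z)=NQ(z)+O(\log N).$$
Lemma 4.2 and (2.1) show that $\log Z_{u_0}(Y_0-z)=NQ(z)+O(tR^{3/2})$ w.o.p.

Given $Y_{k-1}$, the variable $Z_{u_k}(Y_k-z)$ has mean $Z_{u_{k-1}}(Y_{k-1}-z)$, and its logarithm is $2\sqrt N$-Lipschitz in $\Gamma_k$. By (2.1), each increment of the logarithm has conditional absolute mean $O(1)$, and is $O(tR)$ w.o.p. There are $O(\log N)$ increments.

This proves the bounds, with $tR^2/2$ in place of $tR^2$, on a polynomially fine net of $\{|z|\le N^3\}$. Both fields are $N^{22}$-Lipschitz in $z$. For $|z|\ge N^3$, the norm bounds give $S,W=NQ+O(1)$. $\square$

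### 4.3 Near orthogonality of small singular vectors

Put $\rho=\tau^{1/4}$. Let $\mathcal G$ be the set of matrices $A$, real if $\beta=1$, with $\|A\|\le3$ and the following two properties.

- **(G1)** If $z,w\in\Omega$ and $x,x'$ are unit vectors with $|(A-z)x|,|(A-w)x'|\le2\rho$, then $|z-w|^2|\langle x,x'\rangle|\le C_0\sqrt\rho$.
- **(G2)** If $|z|\ge1+R^{-3}$, all singular values of $A-z$ are at least $2\rho$.

**Lemma 4.4.** *For a sufficiently large constant $C_0$, $P(Y\in\mathcal G)\to1$.*

*Proof.* We first work in the free model. Let $l_e$ be creation operators on a full Fock space, so that $l_e^*l_{e'}=\delta_{ee'}$. Set
$$\ell_1=(\beta N)^{-1/2}\sum_eB_e\otimes l_e,\qquad\ell_2=(\beta N)^{-1/2}\sum_eB_e^*\otimes l_e.$$
These are isometries with $\|\ell_2^*\ell_1\|\le1/N$, and $Y_{\rm free}=\sigma(\ell_1+\ell_2^*)$. In particular, the operator $\mathsf r=1+1/N-\ell_1\ell_1^*-\ell_2\ell_2^*$ is nonnegative.

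Take $z,w\in\Omega$ and vectors $x,x'$ of norm at most one. Put
$$\epsilon=\tau+|(Y_{\rm free}-z)x|+|(Y_{\rm free}-w)x'|,\qquad y=\ell_1^*x,\qquad y'=\ell_1^*x'.$$
Then $\ell_2^*x=zx-\ell_1x+O(\epsilon)$, and similarly for $x'$. Substitute these relations in the definition of $\langle x,\mathsf rx'\rangle$. With inner products antilinear in the first variable, we obtain
$$\langle y,y'\rangle+\bar zw\langle x,x'\rangle-\bar z\langle y,x'\rangle-w\langle x,y'\rangle+\langle x,\mathsf rx'\rangle=O(\epsilon).\tag{4.2}$$
For $(x',w)=(x,z)$ this reads $|y-\bar zx|^2+\langle x,\mathsf rx\rangle=O(\epsilon)$. Hence $y-\bar zx$, $y'-\bar wx'$ and $\langle x,\mathsf rx'\rangle$ are all $O(\sqrt\epsilon)$. Returning to (4.2),
$$|z-w|^2|\langle x,x'\rangle|\le C\sqrt\epsilon.\tag{4.3}$$

For a unit vector $x$ we also get $|z|-1\le|y-\bar zx|\le C\sqrt\epsilon$. Thus $Y_{\rm free}-z$ is bounded below by $cR^{-6}$ when $|z|\ge1+R^{-3}$. The same argument applies to its adjoint. Theorem 2.3, applied to $\widehat Y$ and to $\widehat{Y-z}$ on a $\rho$-net of $\Omega$, now gives the norm bound and (G2).

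To transfer (4.3), use $\sqrt\epsilon\le\sqrt\rho\,(1+\epsilon^2/\rho^2)$. For a small constant $c>0$, it follows that
$$|\operatorname{diag}(Y_{\rm free}-z,Y_{\rm free}-w)|^2+B\ge0,\qquad B=\rho^2-c\rho^{3/2}|z-w|^2\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Stack $\operatorname{diag}(Y-z,Y-w)$ on top of $(1+B)^{1/2}$. The Hermitization of the free version has spectrum in $\{0\}\cup\{|\lambda|\ge1\}$. The random version has all singular values at least $1/2$, deterministically. By Theorem 2.3 they are at least $1-N^{-1/7}$ with probability at least $1-N^{-100}$, and then
$$|\operatorname{diag}(Y-z,Y-w)|^2+B\ge-2N^{-1/7}\ge-\rho^2.$$
Take a union bound over a $\rho$-net of pairs $(z,w)$. Testing this inequality on $(x,x')$, with phases chosen so that $\langle x,x'\rangle\ge0$, gives (G1). $\square$

**Proposition 4.5.** *W.o.p., the following statements hold.*

*(a) There are matrices $Y^\circ,X^\circ$ of norm at most $4$ which differ from $Y,X$ by rank at most $t/R^2$, and such that $Y^\circ-z$ and $X^\circ-z$ have all singular values at least $\rho$ when $|z|\ge1+R^{-3}$.*

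*(b) $\int_\Omega|W-S|\,d^2z\le t/R$.*

*Proof.* (a) W.o.p., $Y$ is within distance $tR/\sqrt N$ of some $A\in\mathcal G$. Remove from $Y-A$ its singular components larger than $\tau$. This gives a matrix $Y^\circ$, depending only on $Y$, with
$$\|Y^\circ-A\|\le\tau,\qquad\operatorname{rank}(Y-Y^\circ)\le\frac{t^2R^2}{N\tau^2}.$$

Let $\Gamma^\circ$ be obtained from $\Gamma$ by replacing each singular value $s$ by $\min(s,4)$. This is the metric projection onto the convex set $\{\|\Gamma\|\le4\}$, so it is $1$-Lipschitz. Moreover, w.o.p.,
$$\operatorname{rank}(\Gamma_k-\Gamma_k^\circ)\le\operatorname{dist}(\Gamma_k,\{\|\cdot\|\le3\})^2\le t^2R^2/N.$$
Set $Y^\circ_{k_*}=Y^\circ$, $Y_k^\circ=Y^\circ_{k-1}+\sqrt{u_k}\,\Gamma_k^\circ$ and $X^\circ=Y_n^\circ$. Whatever the values of the $\Gamma_k$, we have $\|Y_k^\circ-A\|\le\tau+10\sqrt\tau\le\rho$. Part (a) follows from (G2).

(b) Fix $k>k_*$, condition on $Y$ and the earlier increments, and consider
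$$\Phi(\Gamma)=\int_\Omega\big|\log Z_{u_k}(Y^\circ_{k-1}+\sqrt{u_k}\,\Gamma-z)-\log Z_{u_{k-1}}(Y^\circ_{k-1}-z)\big|\,d^2z.$$
As in Lemma 4.3, $E\Phi(\Gamma_k)\le C$. The function $\Phi$ is $C\sqrt N$-Lipschitz and $E\|\Gamma_k-\Gamma_k^\circ\|_2$ is exponentially small, so also $E\Phi(\Gamma_k^\circ)\le C$.

On $\{\|\Gamma\|\le4\}$ the Lipschitz constant is much smaller. Let $P_z$ be the spectral projection of $|Y^\circ_{k-1}+\sqrt{u_k}\,\Gamma-z|$ on $[0,\rho]$, and let $\Pi=\int_\Omega P_z\,d^2z$. By (G1),
$$\|P_zP_w\|\le\min\Big(1,\frac{C_0\sqrt\rho}{|z-w|^2}\Big)\le\frac{C\rho^{1/4}}{|z-w|}.$$
Hence $\|\Pi\|^2=\|\Pi^2\|\le C\rho^{1/4}$. For every matrix $B$,
$$\int_\Omega\|BP_z\|_2\,d^2z\le C\big(\operatorname{Tr}B\Pi B^*\big)^{1/2}\le C\rho^{1/16}\|B\|_2.$$
By Lemma 4.2(a), the map $\Gamma\mapsto\Phi(\Gamma^\circ)$ has Lipschitz constant at most
$$C\sqrt N\big(\rho^{1/16}+\sqrt\tau/\rho\big)\le C\sqrt N\,R^{-4}.$$

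Thus $\Phi(\Gamma_k^\circ)\le CtR^{-3}$ w.o.p. Sum over the $O(\log N)$ values of $k$. Finally, replace $Y^\circ,X^\circ$ by $Y,X$, which costs $CtR^{-2}\log N$ by Lemma 4.2(b). $\square$

### 4.4 Invariant subspaces and removal of the regularization

**Proposition 4.6.** *W.o.p., $\int_\Omega(W-U)\,d^2z\le Ct/R$.*

The proof rests on the following inequality. Put $\eta=N^{-7}$.

**Lemma 4.7.** *Let $T$ be a square matrix of size at most $N$. Suppose its entries are independent real ($\beta=1$) or circular complex ($\beta=2$) Gaussians, with arbitrary means and variance at least $N^{-2}$. For any $z_1,\dots,z_l\in\mathbb C$ with $l\le N$,*
$$E\prod_{a=1}^l\det(|T-z_a|^2+\eta^2)^{\beta/2}\le2E\prod_{a=1}^l|\det(T-z_a)|^\beta.$$

*Proof.* Let $P\ne0$ be a complex polynomial of degree at most $N$. The standard Gaussian law tilted by $|P|^\beta$ has density at most $N+1$. For $\beta=2$ this follows from $|P(x)|^2e^{-|x|^2}\le E|P|^2$. For $\beta=1$, expand $P(x)e^{-x^2/2}$ in the first $N+1$ orthonormal Hermite functions, each of which is bounded by one.

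Under the tilted law, $|x-x_0|\ge1/(4N+4)$ therefore has probability at least $\frac12$, for every $x_0\in\mathbb C$. After rescaling, if $x$ is one entry of $T$ and $\ell$ is affine, then
$$E|\ell'P(x)|^\beta\le N^{3\beta}E|\ell(x)P(x)|^\beta.\tag{4.4}$$

A minor $\Delta_a$ of $T-z_a$ obtained by deleting $k_a$ rows and $k_a$ columns is, up to sign, a $k_a$-fold partial derivative of $\det(T-z_a)$. Every minor is affine in each entry. Applying (4.4) conditionally, to one derivative of one factor at a time, gives
$$E\prod_a|\Delta_a|^\beta\le N^{3\beta\sum_ak_a}\,E\prod_a|\det(T-z_a)|^\beta.$$
By the Cauchy–Binet formula and $\beta\le2$,
$$\det(|T-z_a|^2+\eta^2)^{\beta/2}\le\sum_{\Delta_a}\eta^{\beta k_a}|\Delta_a|^\beta.$$
There are at most $N^{2k}$ minors with $k_a=k$. The ratio of the two expectations in the statement is thus at most $\big(\sum_{k\ge0}N^{(2-4\beta)k}\big)^l\le2$. $\square$

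*Proof of Proposition 4.6.*

*Step 1: a bound for every invariant subspace.* Condition on $Y_0$. Then $X$ has independent Gaussian entries of variance $(u_0-u_n)/N\ge N^{-2}$. Its spectrum is almost surely simple, so it has at most $2^N$ invariant subspaces. When $\beta=1$ we consider only real subspaces.

For each subspace $\mathcal E$, choose measurably an orthogonal or unitary matrix $O$ whose first columns span $\mathcal E$. If $\mathcal E$ is invariant, then
$$X=O\begin{pmatrix}T_1&B\\0&T_2\end{pmatrix}O^*.$$
For a fixed dimension of $\mathcal E$, the map $(\mathcal E,T_1,B,T_2)\mapsto X$ has Jacobian proportional to
$$\prod_{\lambda\in\operatorname{sp}T_1}|\det(T_2-\lambda)|^\beta=\prod_{\lambda\in\operatorname{sp}T_2}|\det(T_1-\lambda)|^\beta.$$
This is the usual Schur computation; compare [Ed]. Indeed, moving $\mathcal E$ in a tangent direction $H$ changes the lower left block by $HT_1-T_2H$.

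For fixed $\mathcal E$, the Gaussian density of $X$ factorizes over $T_1$, $B$ and $T_2$. Put
$$W_i(z)=\log\det(|T_i-z|^2+\eta^2),\qquad U_i(z)=\log|\det(T_i-z)|^2.$$
The area formula and Lemma 4.7, applied to the integral over $T_2$, give
$$E\sum_{\mathcal E}\exp\Big(\frac\beta2\sum_{\lambda\in\operatorname{sp}T_1}(W_2-U_2)(\lambda)\Big)\le2E\sum_{\mathcal E}1\le2^{N+1},$$
where the sums run over invariant subspaces. The same holds with the indices exchanged. Let $\vartheta=t^2R+N\log N$. By Markov's inequality, w.o.p. every invariant subspace satisfies
$$\sum_{\lambda\in\operatorname{sp}T_1}(W_2-U_2)(\lambda)+\sum_{\lambda\in\operatorname{sp}T_2}(W_1-U_1)(\lambda)\le C\vartheta.\tag{4.5}$$

The rest of the proof is deterministic. We assume (4.5), $\|X\|\le N$, and the conclusions of Lemma 4.3 and Proposition 4.5.

*Step 2: comparison with the diagonal blocks.* We claim that
$$W\le W_1+W_2+1.\tag{4.6}$$
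Since $Z_u$ depends only on singular values, we may compute $W$ from the block triangular form of $X$. In the determinant defining $Z_{u_n}$, conjugate by the block-scalar matrix $\operatorname{diag}(N^{-10},1)$. The matrix becomes $\operatorname{diag}(T_1-z,T_2-z)+H$, with
$$\|H\|\le N^{-9}+N^{-10}\|\Gamma\|.$$
Each singular value moves by at most $\|H\|$, so the squared determinant is at most $\exp(W_1+W_2+2N\|H\|/\eta)$. Averaging over $\Gamma$ proves (4.6).

*Step 3: choice of the subspace.* Let $r=N^{-30}$. A superscript $r$ denotes convolution with the uniform probability measure on the disk of radius $r$. Write
$$[\varphi]^2=\frac1{4\pi}\int_{\mathbb C}|\nabla\varphi|^2d^2z.$$
The functions to which this is applied are $O(|z|^{-1})$ at infinity, with gradient $O(|z|^{-2})$. Integration by parts therefore produces no boundary terms.

Let $\varpi$ be the uniform probability measure on $\{|z|=3N\}$. For each eigenvalue $\lambda$, the potential
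$$\varphi_\lambda=\log|\cdot|^2*(\delta_\lambda^r-\varpi)$$
satisfies $[\varphi_\lambda]^2\le C\log N$. Assign independent uniform signs to the eigenvalues, giving conjugate eigenvalues the same sign when $\beta=1$. The mean of $[\sum\pm\varphi_\lambda]^2$ is at most $CN\log N$. Hence some choice of signs satisfies
$$\Big[\sum_\lambda\pm\varphi_\lambda\Big]^2\le C\vartheta.\tag{4.7}$$
Take for $\mathcal E$ the invariant subspace corresponding to the positive signs. Let $\mu_i$ be the eigenvalue counting measure of $T_i$, and let $\mu=\mu_1+\mu_2$.

*Step 4: energy estimates.* Put $D_i=W_i-U_i^r$ and $\nu_i=\Delta W_i/4\pi$. The measure $\nu_i$ is positive, with mass at most $N$. The function $W_i$ is $N/\eta$-Lipschitz and dominates $U_i$, so $D_i\ge-1$. Smoothing increases the subharmonic function $U_2$, so (4.5) gives
$$\int D_2\,d\mu_1^r\le C\vartheta.$$
Also $|D_2|\le1$ on the support of $\varpi$. By (4.7) and Cauchy–Schwarz,
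$$\Big|\int D_2\,d(\mu_1^r-\mu_2^r)\Big|\le N+C\sqrt\vartheta\,[D_2].$$
Consequently,
$$[D_2]^2=\int D_2\,d(\mu_2^r-\nu_2)\le C\vartheta+C\sqrt\vartheta\,[D_2].$$
Thus $[D_2]^2\le C\vartheta$ and $\int D_2\,d\mu^r\le C\vartheta$. The same bounds hold for $D_1$.

Now put $D=W-U^r$ and $\nu=\Delta W/4\pi$, a positive measure of mass $N$. Since $W$ is $N^{22}$-Lipschitz, $D\ge-1$. By (4.6), $D\le D_1+D_2+1$. Hence
$$[D]^2+\int D\,d\nu=\int D\,d\mu^r\le C\vartheta.$$
As $\int D\,d\nu\ge-N$, each term on the left is at most $C\vartheta$.

Lemma 4.3 and integration by parts give $[W-NQ]^2\le2NtR^2$. It follows that
$$N\langle D\rangle_{\mathbb U}\le\int D\,d\nu+[D]\,[W-NQ]\le C\vartheta+CR\sqrt{\vartheta Nt}.$$
We have $\vartheta/N\le t/R^{10}$ and $\int_{\mathbb C}(U^r-U)\,d^2z\le CNr^2$. Therefore $\int_{\mathbb U}(W-U)\,d^2z\le t/R$.

*Step 5: outside the disk.* By Jensen's formula, $U-NQ$ has nonnegative mean on every centered circle of radius at least $1$. It thus suffices to bound the circular means of $W-NQ$ from above.

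By Lemma 4.3, the annulus $1\le|z|\le1+R^{-3}$ contributes $O(t/R)$. In the rest of $\Omega\setminus\mathbb U$, Proposition 4.5(a) and Lemma 4.2(b) give
$$W(z)\le\log|\det(X^\circ-z)|^2+CtR^{-2}\log N.$$
All eigenvalues of $X^\circ$ have modulus less than $1+R^{-3}$. Hence the first term on the right has the same circular means as $NQ$. $\square$

### 4.5 Proofs of Proposition 4.1, Theorem 1.1 and Corollary 1.2

*Proof of Proposition 4.1.* By (1.1) and Propositions 4.5 and 4.6, w.o.p.,
$$\operatorname{Tr}f_0(X)=\int_\Omega hS\,d^2z+O(t/R).$$
By Lemma 4.3, the contribution of $\Omega\setminus\Omega'$ is deterministic up to $O(t/R)$. It remains to show that $S(z)-\phi_z(Y)$ is deterministic up to $O(t/R)$, uniformly on $\Omega'$.

*Inside the disk.* Put $H(x)=\log\det(|Y-z|^2+x)-Nx/\tau$, so that
$$S(z)=\log\Big(\frac N\tau\int_0^\infty e^{H(x)}dx\Big).$$
Since $\|Y-z\|_2^2\le CN$, Jensen's inequality gives $H''\le-cN$ on $[0,1]$. Also $H'\ge-N/\tau$ everywhere, and $H'\le-N/(2\tau)$ on $[1,\infty)$. These three bounds imply
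$$S(z)=H(\eta_z^2)+O\big(\log N+H'(\eta_z^2)^2/N\big).$$

The function $A\mapsto\operatorname{Tr}(|A-z|^2+\eta_z^2)^{-1}$ is $R^C\sqrt N$-Lipschitz. On $\mathcal L$, by (2.3), it equals
$$Nv_z/\eta_z+O(R^C\sqrt N)=N/\tau+O(R^C\sqrt N).$$
By (2.1), w.o.p. we have $|H'(\eta_z^2)|\le R^C(\sqrt N+t)$ for all such $z$. Therefore
$$S(z)=\phi_z(Y)-N\eta_z^2/\tau+O(t/R).$$

*Outside the disk.* By Proposition 4.5(a) and (4.1),
$$1\le\frac{Z_\tau(Y^\circ-z)}{|\det(Y^\circ-z)|^2}\le\frac1{1-\tau/\rho^2}\le2.$$
Let $\psi(s)=\log(1+\tau^2/\max(s,\rho)^2)$ and $\Psi_z(A)=\operatorname{Tr}\psi(|A-z|)$. Then
$$\log Z_\tau(Y^\circ-z)=\phi_z(Y^\circ)-\Psi_z(Y^\circ)+O(1).$$
By Lemma 4.2(b) and interlacing, replacing $Y^\circ$ by $Y$ changes each term by $O(tR^{-2}\log N)$. Finally, $\Psi_z$ is $\tau\sqrt N$-Lipschitz. By (2.1) and a net in $z$, w.o.p. $\Psi_z(Y)=E\Psi_z(Y)+O(t/R)$ uniformly. $\square$

*Proof of Theorem 1.1.* Take $t=t_N$. By Proposition 4.1, w.o.p.,
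$$\operatorname{Tr}f(X)=F(Y)+m_N+O(t/R)+\operatorname{Re}\big((b-b_N)\operatorname{Tr}Y+b\operatorname{Tr}(X-Y)\big).$$
The last term is centered and sub-Gaussian with variance proxy $o(1)$. Thus $(\operatorname{Tr}f(X)-m_N)/t$ and $F(Y)/t$ are exponentially equivalent at speed $t^2$.

Apply Proposition 3.1 to all linear combinations of $f_1,\dots,f_m$, and use the Gärtner–Ellis theorem [DZ]. We obtain the stated large deviation principle for $t^{-1}(\operatorname{Tr}f_j(X)-m'_{N,j})_{j\le m}$, with some deterministic centerings $m'_{N,j}$. In particular, this vector tends to zero in probability.

To identify the centerings, apply Lemma 4.3 and Proposition 4.6 with $N^{\varepsilon/2}$ in place of $t$. Since $\operatorname{Tr}X$ is bounded in probability, (1.1) gives
$$\operatorname{Tr}f_j(X)-N\langle f_j\rangle_{\mathbb U}=O(N^{\varepsilon/2}R^2)=o(t_N)$$
with probability tending to one. Hence $m'_{N,j}=N\langle f_j\rangle_{\mathbb U}+o(t_N)$. Finally, (2.2) transfers the result from $X$ to $X_N$. $\square$

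*Proof of Corollary 1.2.* (a) Write $f$ as a balanced function plus a linear one. The statistic of the linear function is sub-Gaussian. For the balanced function, Theorem 1.1(ii) applies along every sequence $x_N$ in the given range, which gives the uniform bound.

(b) We have $|L_N(f)|\le CN$. Together with (a), applied with $\varepsilon/3$, this gives $\log Ee^{2t_NL_N(f)}=O(t_N^2)$. Varadhan's lemma [DZ] then applies.

(c) Take $f_j=\operatorname{Re}z^{k_j}$, cut off outside $\{|z|\le4\}$. The cutoff is immaterial, since $P(\|X_N\|>4)\le e^{-cN}$ and $t_N^2=o(N)$. A direct computation gives $\mathcal V(\sum_j\theta_jf_j)=\sum_jk_j\theta_j^2$. $\square$

## References

[AEK18] J. Alt, L. Erdős, T. Krüger. Local inhomogeneous circular law. *Ann. Appl. Probab.* 28 (2018).

[AEK21] J. Alt, L. Erdős, T. Krüger. Spectral radius of random matrices with independent entries. *Probab. Math. Phys.* 2 (2021).

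[Ba] A. D. Barbour. Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* 72 (1986).

[BBvH] A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234 (2023).

[BCG] C. Bordenave, D. Chafaï, D. García-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probab. Theory Related Fields* 182 (2022).

[BvH] T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34 (2024).

[BZ] G. Ben Arous, O. Zeitouni. Large deviations from the circular law. *ESAIM Probab. Stat.* 2 (1998).

[CEK] G. Cipolloni, L. Erdős, O. Kolupaiev. The eigenvalues of i.i.d. matrices are hyperuniform. arXiv:2602.17628.

[CES21] G. Cipolloni, L. Erdős, D. Schröder. Fluctuation around the circular law for random matrices with real entries. *Electron. J. Probab.* 26 (2021).

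[CES23] G. Cipolloni, L. Erdős, D. Schröder. Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices. *Comm. Pure Appl. Math.* 76 (2023).

[Ch] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143 (2009).

[CL] G. Cipolloni, B. Landon. Gaussian multiplicative chaos for i.i.d. matrices. arXiv:2605.29962.

[DE] H. Döring, P. Eichelsbacher. Moderate deviations for the eigenvalue counting function of Wigner matrices. arXiv:1104.0221.

[DGZ] A. Dembo, A. Guionnet, O. Zeitouni. Moderate deviations for the spectral measure of certain random matrices. *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003).

[DZ] A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[Ed] A. Edelman. The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law. *J. Multivariate Anal.* 60 (1997).

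[EPRSY] L. Erdős, S. Péché, J. Ramírez, B. Schlein, H.-T. Yau. Bulk universality for Wigner matrices. *Comm. Pure Appl. Math.* 63 (2010).

[FK] Y. Fyodorov, B. Khoruzhenko. On absolute moments of characteristic polynomials of a certain class of complex random matrices. *Comm. Math. Phys.* 273 (2007).

[Ha] Y. Han. Large deviations of the spectral radius of iid subgaussian random matrices. arXiv:2610.05498.

[HS] Y. Han, Z. Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

[LP] A. Lytova, L. Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. *Ann. Probab.* 37 (2009).

[LS] T. Leblé, S. Serfaty. Fluctuations of two dimensional Coulomb gases. *Geom. Funct. Anal.* 28 (2018).

[NP09] I. Nourdin, G. Peccati. Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145 (2009).

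[NP10] I. Nourdin, G. Peccati. Universal Gaussian fluctuations of non-Hermitian matrix ensembles. arXiv:0908.0391.

[PH] D. Petz, F. Hiai. Logarithmic energy as an entropy functional. *Contemp. Math.* 217 (1998).

[RS] B. Rider, J. Silverstein. Gaussian fluctuations for non-Hermitian random matrix ensembles. *Ann. Probab.* 34 (2006).

[RV] B. Rider, B. Virág. The noise in the circular law and the Gaussian free field. *Int. Math. Res. Not.* (2007).

[Se] S. Serfaty. Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature. *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023).

[Śn] P. Śniady. Random regularization of Brown spectral measure. *J. Funct. Anal.* 193 (2002).
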